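\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}

\title{A construction of equiangular lines from three hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is shown that a maximum set of $57$ equiangular lines in $\mathbb{R}^{18}$ is the first member of an infinite family, whose later members yield record numbers of lines, such as $364$ in $\mathbb{R}^{67}$ and $3240$ in $\mathbb{R}^{267}$. The lower bound coming from mutually unbiased bases is also slightly improved in infinitely many dimensions.
\end{abstract}
\maketitle

\section{Introduction and main results}
Distinct lines through the origin of $\mathbb{R}^d$ are equiangular, with common angle $\alpha$, if unit vectors chosen along them have pairwise inner products $\pm\alpha$. We write $N(d)$ for the largest number of such lines, and refer to \cite{LS}, \cite{vLS} for the basic theory. Sz\"oll\H{o}si \cite{SZO} proved that $N(18)\geq54$ by cutting Asche's $72$ lines in $\mathbb{R}^{19}$ with a hyperplane. This was raised to $56$ in \cite{LY} and to $57$ in \cite{GSY}, and the recent preprint \cite{DLY} shows that $N(18)=57$, completing the determination of $N(d)$ for $d\leq41$.

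The number of lines in dimension $18$ therefore cannot be increased any further. Our main result extends the sharp form of Sz\"oll\H{o}si's bound to an infinite family, which gives new lower bounds in dimensions where $N(d)$ is unknown.

\begin{theorem}\label{theorem1}
Let $q\geq4$ be a power of $2$. Then
\begin{align}
N(q^2+q-5+s)&\geq\frac{q(q-1)(7q-4+2s)}{8}+q\binom{s}{2} &&\text{for } 0\leq s\leq3,\label{A}\\
N(q^2-4+m)&\geq\frac{q^2(q-1)}{2}+\frac{q(3q-4)}{4(q-2)}\binom{m}{2} &&\text{for } 1\leq m\leq q-1,\label{B}\\
N(q^2-2+m)&\geq\frac{q^2(q-1)}{2}+q\binom{m}{2} &&\text{for } 1\leq m\leq q+2,\label{C}
\end{align}
and in each case the lines can be chosen with common angle $1/(q+1)$. In particular, \eqref{A} gives $N(18)\geq57$ for $q=4$, while for $q=8$ it gives
\[
N(67)\geq364,\qquad N(68)\geq378,\qquad N(69)\geq400.
\]
\end{theorem}

\begin{proof}
Let $P$ be the set of the $q^2+q+1$ points of the projective plane over $\mathbb{F}_q$. To avoid confusion, we call the lines of this plane \emph{blocks}. We work in $\mathbb{R}^P$, with standard basis $e_p$, $p\in P$.

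For $k\in\{1,2,4\}$ let $H$ be the Sylvester Hadamard matrix of order $q/k$, whose first column is the all-ones vector $\mathbf{1}$. Form the $(q/k)\times(q+1)$ matrix
\[
M_k:=\begin{bmatrix}H&\cdots&H&\mathbf{1}\end{bmatrix}
\]
with $k$ copies of $H$. Its entries are $\pm1$, and distinct rows have inner product $1$. Given a block $B$, negate some columns of $M_k$, label the columns by the points of $B$ in some order, and extend the rows by zeros outside $B$. We call the resulting set of $q/k$ vectors of $\mathbb{R}^P$ a \emph{$k$-packet} on $B$. These vectors have squared length $q+1$. Two blocks share exactly one point, so vectors from packets on different blocks have inner product $\pm1$. Hence any choice of at most one packet on each block gives equiangular lines with common angle $1/(q+1)$, one line for each vector.

The matrix $M_k$ has $k+1$ columns equal to $\mathbf{1}$, and $M_2$ has $q/2$ disjoint pairs of equal columns. Consequently, the following hold for every block $B$.
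\begin{enumerate}
\item[(i)] For any two points of $B$, there is a $1$-packet on $B$ each of whose vectors has opposite entries at these two points.
\item[(ii)] If $q\geq8$, then for any three disjoint pairs of points of $B$, there is a $2$-packet on $B$ each of whose vectors has opposite entries on each pair.
\item[(iii)] For any four points of $B$, there is a $4$-packet on $B$ each of whose vectors has the entries $1,-1,-1,-1$ at these points, in a prescribed order.
\end{enumerate}

Now fix distinct nonzero elements $c_1,c_2\in\mathbb{F}_q$, and let $c_3:=c_1+c_2$. Let
\[
T:=\{(1:0:0),(0:1:0),(0:0:1)\},\qquad C_i:=\{(x:y:1)\colon xy=c_i\},
\]
and let $O_i:=T\cup C_i$ for $i\in\{1,2,3\}$. The sets $T,C_1,C_2,C_3$ are pairwise disjoint, and $|C_i|=q-1$. We determine how the blocks meet them.

The three blocks through two points of $T$ are $x=0$, $y=0$ and $z=0$, and they miss every $C_i$. The blocks through exactly one point of $T$ are $x=\lambda z$, $y=\lambda z$ and $y=\lambda x$ with $\lambda\neq0$. Each of these meets each $C_i$ in exactly one point; for the last kind this holds because squaring is a bijection of $\mathbb{F}_q$. The blocks missing $T$ are $ax+by+z=0$ with $ab\neq0$. Such a block contains the point $(x:c_i/x:1)$ if and only if
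\begin{equation}\label{quad}
(ax)^2+ax=abc_i.
\end{equation}
Let $\Tr\colon\mathbb{F}_q\to\mathbb{F}_2$ be the trace. Equation \eqref{quad} has two solutions $x$, both nonzero, if $\Tr(abc_i)=0$, and it has no solution otherwise. Thus every block meets $O_i$ in $0$ or $2$ points, that is, $O_i$ is a hyperoval.

Since $c_1$ and $c_2$ are linearly independent over $\mathbb{F}_2$, the map
\[
w\mapsto(\Tr(wc_1),\Tr(wc_2),\Tr(wc_3))
\]
takes each of the values $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ at $q/4$ nonzero elements $w$, and the value $(0,0,0)$ at the other $q/4-1$ nonzero elements. Each nonzero $w$ equals $ab$ for exactly $q-1$ pairs $(a,b)$. The blocks therefore fall into the following four types.
\[
\begin{array}{c|c|l|c|c}
\text{type}&|B\cap T|&\text{the sets $C_i$ met by $B$}&\text{number of blocks}&\text{size of packet}\\ \hline
\text{I}&0&\text{exactly one, in two points}&3q(q-1)/4&q\\
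\text{II}&0&\text{all, in two points each}&(q/4-1)(q-1)&q/2\\
\text{III}&1&\text{all, in one point each}&3(q-1)&q/4\\
\text{IV}&2&\text{none}&3&q
\end{array}
\]
On every block $B$ we choose a packet of the size shown in the last column, such that its vectors have opposite entries on each nonempty set $B\cap O_i$. For types I and IV only one pair of points is involved, and we use (i). For type II, which occurs only when $q\geq8$, we use (ii). For type III we use (iii), with the entry $1$ at the point of $T$. All the chosen vectors are then orthogonal to the characteristic vectors $\chi_1,\chi_2,\chi_3$ of $O_1,O_2,O_3$.

Let $D\subset P$ be such that $C_i\setminus D$ is nonempty for every $i$, and keep only the packets on the blocks missing $D$. The remaining vectors are orthogonal to $\chi_1,\chi_2,\chi_3$ and to all $e_p$ with $p\in D$. These $3+|D|$ vectors are linearly independent, because at a point of $C_i\setminus D$ only $\chi_i$ has a nonzero entry. So we obtain equiangular lines in a subspace of dimension $q^2+q-2-|D|$.

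To prove \eqref{A}, let $D$ consist of $3-s$ points of $T$. The dimension is $q^2+q-5+s$. We keep all blocks of types I and II, together with $s(q-1)$ blocks of type III and $\binom{s}{2}$ blocks of type IV. The number of lines is
\[
\frac{3q(q-1)}{4}\cdot q+\Big(\frac q4-1\Big)(q-1)\cdot\frac q2+s(q-1)\cdot\frac q4+\binom s2\cdot q,
\]
which is the right hand side of \eqref{A}.

To prove \eqref{B}, let $D:=O_1\setminus S$, where $S$ is an $m$-subset of $C_1$. The dimension is $q^2-4+m$. We keep the $q(q-1)/2$ blocks missing $O_1$, all of which are of type I, and the $\binom m2$ blocks joining two points of $S$. The $\binom{q-1}{2}$ blocks joining two points of $C_1$ carry altogether
\[
(q-1)\Big(\frac q4\cdot q+\Big(\frac q4-1\Big)\cdot\frac q2\Big)=\frac{q(3q-4)}{4(q-2)}\binom{q-1}{2}
\]
vectors. Averaging over all $m$-subsets $S$ of $C_1$, we find one for which the blocks joining two points of $S$ carry at least $\frac{q(3q-4)}{4(q-2)}\binom m2$ vectors. This gives \eqref{B}.

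To prove \eqref{C}, we use the hyperoval $O_1$ alone. By (i), we can put on every block a $1$-packet orthogonal to $\chi_1$. Let $D$ consist of $q+2-m$ points of $O_1$. There are $q(q-1)/2+\binom m2$ blocks missing $D$, each carrying $q$ vectors. These vectors are orthogonal to the $q+3-m$ linearly independent vectors $\chi_1$ and $e_p$, $p\in D$, and hence lie in a subspace of dimension $q^2-2+m$.
\end{proof}

Placing Hadamard matrices on the blocks of a design goes back to Goethals and Seidel \cite{GS}; see also \cite{LS} and \cite{FMT}. The idea of saving a dimension by making all vectors orthogonal to the characteristic vector of a hyperoval is due to Fickus, Mixon and Jasper \cite{FMJ}, who used it to construct complex equiangular tight frames, and \eqref{C} is a real relative of their construction. What we add is the simultaneous use of three hyperovals, by means of packets of three sizes. We claim no novelty for the configuration with $q=4$. Sets of $57$ lines in $\mathbb{R}^{18}$ are classified by Shao and Zhu \cite{SZ}, where the decomposition $57=12\cdot4+9$ also occurs.

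To our knowledge, the best earlier lower bounds in the dimensions considered below come from two constructions. Taylor \cite{TAY} obtained $u^3+1$ lines in dimension $u^2-u+1$ for every odd prime power $u$; in particular, $344$ lines in $\mathbb{R}^{43}$ and $2198$ lines in $\mathbb{R}^{157}$. Greaves, Koolen, Munemasa and Sz\"oll\H{o}si \cite[Section~2]{GKMS}, extending the work of de Caen \cite{DC}, used mutually unbiased bases to show that
\begin{equation}\label{MUB}
N(q^2+r)\geq q^2(r+1)\qquad\text{for }0\leq r<q^2/2,
\end{equation}
where $q$ is a power of $2$. Our second result improves on \eqref{MUB} in half of its range.

\begin{theorem}\label{theorem2}
Let $q\geq4$ be a power of $2$, and let $1\leq r\leq q^2/4$. Then
\[
N(q^2+r)\geq q^2(r+1)+2.
\]
Moreover, $N(q^2+q)\geq(q+1)(q^2+1)$. In both cases the lines can be chosen with common angle $1/(q+1)$.
\end{theorem}

\begin{proof}
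Let $V$ be a vector space over $\mathbb{F}_2$ with $q^2$ elements. The polar form of a quadratic form $Q$ on $V$ is the alternating bilinear form $\beta_Q(x,y):=Q(x+y)+Q(x)+Q(y)$. If $\beta_Q$ is nondegenerate, then $\sum_{x\in V}(-1)^{Q(x)+\ell(x)}=\pm q$ for every linear functional $\ell\in V^*$, as one sees by squaring the sum. We use the existence of a Kerdock set \cite{KER}, \cite{CCKS}: there are $q^2/2$ quadratic forms on $V$ such that the sum of any two distinct ones has a nondegenerate polar form.

Let $W$ be a $2$-dimensional subspace of $V$ with basis $w_1,w_2$. As $Q$ runs through the Kerdock set, the functionals $\beta_Q(w_1,\cdot)$ are distinct and vanish at $w_1$, so they are all of the $q^2/2$ functionals vanishing at $w_1$. Hence $\beta_Q(w_1,w_2)$ takes each of the values $0$ and $1$ exactly $q^2/4$ times. Choose a member $Q_0$ with value $0$, and distinct members $Q_1,\dots,Q_r$ with value $1$. Adding $Q_0$ to every member, we may assume that $Q_0=0$.

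For $i\in\{0,\dots,r\}$, $\ell\in V^*$, and each of the three nonzero functionals $\varphi\in W^*$, define vectors in $\mathbb{R}^V$ by
\[
b_{i,\ell}(x):=\frac{(-1)^{Q_i(x)+\ell(x)}}{\sqrt q},\qquad
u_\varphi(x):=\begin{cases}-\frac{\sqrt q}{2}(-1)^{\varphi(x)}&\text{if }x\in W,\\ 0&\text{otherwise.}\end{cases}
\]
They all have squared length $q$. Two distinct vectors $b_{i,\ell}$ and $b_{j,\ell'}$ have inner product $0$ if $i=j$, and $\pm1$ if $i\neq j$. The vectors $u_\varphi$ are pairwise orthogonal, and $\langle u_\varphi,b_{0,\ell}\rangle$ is $-2$ if $\ell|_W=\varphi$, and $0$ otherwise. For $i\geq1$, the sum of $Q_i+\ell+\varphi$ over the four elements of $W$ equals $\beta_{Q_i}(w_1,w_2)=1$ in $\mathbb{F}_2$. Thus this function takes the value $1$ once or three times on $W$, and so $\langle u_\varphi,b_{i,\ell}\rangle=\pm1$.

Let $z:=b_{0,0}$, let $f_0,\dots,f_r$ be the standard basis of $\mathbb{R}^{r+1}$, and consider the following vectors in $\mathbb{R}^V\oplus\mathbb{R}^{r+1}$:
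\[
(\langle b_{i,\ell},z\rangle\, b_{i,\ell},\,f_i)\quad(i\geq1),\qquad
(b_{0,\ell},\,f_0)\quad(\ell\neq0),\qquad
(u_\varphi,\,f_0)\quad(\varphi\neq0).
\]
There are $q^2r+(q^2-1)+3$ of them. By the previous paragraph, they have squared length $q+1$ and pairwise inner products $\pm1$, and they are all orthogonal to $(z,-f_1-\dots-f_r)$. They thus lie in a hyperplane of dimension $q^2+r$, which proves the first claim.

If $r=q$, then add the $q-1$ vectors $(0,\,f_0+h_1f_1+\dots+h_qf_q)$, where $(h_1,\dots,h_q)$ runs through the nonconstant rows of the Sylvester Hadamard matrix of order $q$. They have squared length $q+1$, and they lie in the same hyperplane, since $h_1+\dots+h_q=0$. They have inner product $1$ with each other and $\pm1$ with the earlier vectors. The total becomes $q^3+q^2+q+1$, as claimed.
\end{proof}

The vectors $b_{i,\ell}$ and the hyperplane in this proof are those of \cite{GKMS}; only the vectors $u_\varphi$ and the last paragraph are new. The gain is small, but it applies whenever $q\geq8$ and $33q^2/32\leq d\leq5q^2/4$, where \eqref{MUB} is the best bound given in \cite{GKMS}. Hence that bound is improved in infinitely many dimensions.

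Taken together, the two theorems improve on both earlier constructions for all $d$ with $67\leq d\leq72$ or $260\leq d\leq272$. Some values are listed below. The last row is the relative bound $d(1-\alpha^2)/(1-d\alpha^2)$ of \cite{vLS}, rounded down, for $\alpha=1/9$ on the left and $\alpha=1/17$ on the right. It is an upper bound for that angle only.
\[
\arraycolsep=4pt
\begin{array}{l|cccccc|cccccc}
d&67&68&69&70&71&72&260&263&265&267&268&272\\ \hline
\text{earlier}&344&344&384&448&512&576&2198&2198&2560&3072&3328&4352\\
\text{this note}&364&378&400&450&514&585&2272&2612&2901&3240&3376&4369\\
\text{relative}&382&418&460&509&568&640&2582&2913&3180&3495&3675&4608
\end{array}
\]

\begin{remark}
The role of the relation $c_1+c_2+c_3=0$ in the proof of Theorem~\ref{theorem1} can be seen geometrically. Each hyperoval defines a hyperplane in which all of our lines have to lie. Consider a block missing $T$. If it meets one hyperoval, it still carries $q$ lines. Meeting a second one reduces this number to $q/2$, but meeting a third costs nothing more. The relation ensures that such a block never meets exactly two of the three hyperovals. Thus, for $s=0$, the third hyperplane lowers the dimension without removing a single line. For $q=8$ this leaves $42\cdot8+7\cdot4=364$ lines in dimension $70-3=67$.
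\end{remark}

We end with three comments on these constructions.

First, the number $54$ of \cite{SZO} also arises from a single hyperoval. For $q=4$, the packet on each of the six blocks missing $O_1$ in the proof of \eqref{C} can be replaced by the five rows of $J_5-2I_5$, where $J_5$ is the all-ones matrix, as these rows have pairwise inner product $1$. This gives $30+4\binom m2$ lines in $\mathbb{R}^{14+m}$, that is, $54$ lines in $\mathbb{R}^{18}$ for $m=4$, and $90$ lines in $\mathbb{R}^{20}$ for $m=6$.

Secondly, a good choice of $S$ can beat the average used in \eqref{B}. Let $q=16$, let $g\in\mathbb{F}_{16}$ satisfy $g^4=g+1$, and take $c_1:=1$, $c_2:=g^6$ and $S:=\{(g^i:g^{-i}:1)\colon0\leq i\leq6\}$. By \eqref{quad}, the block joining two points of $S$ whose exponents differ by $j$ has $ab=g^j/(1+g^j)^2$. For $j=1,\dots,6$ this equals $g^8,g,g^5,g^2,1,g^{10}$, and $\Tr(abc_2)$ equals $1,1,1,0,1,0$, respectively. So $6+5+4+2=17$ of these $21$ blocks are of type I, and $N(259)\geq1920+17\cdot16+4\cdot8=2224$, which again exceeds Taylor's $2198$.

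Finally, we have not been able to exceed $344$ lines in any dimension $d$ with $44\leq d\leq66$. With common angle $1/9$, the relative bound allows at most $325$ lines in $\mathbb{R}^{65}$ and at most $352$ lines in $\mathbb{R}^{66}$. By Theorem~\ref{theorem1}, the smallest dimension containing more than $344$ equiangular lines with this angle is therefore either $66$ or $67$.

\end{document}
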